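\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\inv}{inv}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
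\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\lc}{\underline{\Gamma}}

\title[Wick's formula and flops]{Flag correspondences of arbitrary step:\\ Wick's formula and flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang and Zong lifted the mixed Clifford relation to the one-step flag functors between the derived Grassmannians of a perfect complex of Tor-amplitude in $[0,1]$. We prove the corresponding relation for flags of all steps, for kernels given by arbitrary representations, and for all connective almost perfect complexes, over any base and in every characteristic. The relation takes the form of one functor with two filtrations. For two-term complexes in characteristic zero, the graded pieces are the terms of Wick's formula, with skew Schur complexes as coefficients. In rank zero, we identify ordered products of spherical twists with functors of this kind. This expresses the inverse of the flop--flop autoequivalence by the direct image of a single line bundle.
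\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The flag varieties of type $(d,d+1)$ define creation and annihilation operators on the $K$-theory of Grassmannians, and these operators generate a Clifford algebra. Products of $l$ operators of the same kind come from flags of type $(d,d+l)$. The rule for moving a product of one kind past a product of the other is Wick's formula. It is a sum over all ways of contracting $c$ operators of the first kind with $c$ operators of the second, and each coefficient is a $c\times c$ determinant.

Jiang and Zong \cite{JZ} lifted the case of two single operators to derived categories, for Grassmannians of perfect complexes of Tor-amplitude in $[0,1]$. Their correction terms are not pulled back from the base. When their relation is iterated, these terms therefore remain between the flag functors, and one does not arrive at Wick's formula. We lift the whole formula by a direct construction, which also removes the hypothesis on the Tor-amplitude.

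\subsection{Main results}

Let $X$ be a prestack and let $\cE$ be a connective almost perfect complex on $X$, for instance any coherent sheaf on a Noetherian scheme. Let $\Gr_d$ be the derived Grassmannian of rank $d$ quotients of $\cE$, with universal fiber sequence $R_d\to\cE\to Q_d$, and put $\cC_d=\QCoh(\Gr_d)$. On the correspondence
\[
\Gr_d\xleftarrow{\ \sigma\ }\Flag(\cE;d,d+l)\xrightarrow{\ \pi\ }\Gr_{d+l}
\]
there is a rank $l$ bundle $K=\ker(Q_{d+l}\to Q_d)$. A representation $W$ of $\GL_l$ thus defines a functor
\[
F_W\colon\cC_{d+l}\to\cC_d,\qquad M\longmapsto(\det Q_d)^{-l}\otimes\sigma_*\bigl(W(K)\otimes\pi^*M\bigr),
\]
which has a left adjoint $F_W^L$. We write $F_j$ when $W$ is the character $\chi_j(z)=z^j$ of $\GL_1$.

If $\cE$ is perfect of Tor-amplitude in $[0,1]$ and rank $r$, our $F_j$ is the functor $F_{j+r}$ of \cite{JZ}. For $d\ge1$, their main theorem \cite[Theorem 2.11]{JZ} gives fiber sequences of endofunctors of $\Perf(\Gr_d)$,
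\begin{equation}\label{eq:JZ}
\cM\to F_i^LF_j\to\mathcal H^+,\qquad \cM\to F_jF_i^L[-1]\to\mathcal H^-,
\end{equation}
in which $\mathcal H^\pm$ have finite filtrations by tensor products with explicit perfect complexes.

Now let $V$ and $W$ be representations of $\GL_k$ and $\GL_l$. To compare $F_V^LF_W$ with $F_WF_V^L$, we consider the stack $\cY$ of all factorizations
\[
\cE\xrightarrow{\ \alpha\ }P\xrightarrow{\ \beta\ }Q_{d+k-l}\oplus Q_d
\]
of a pair of quotients through a vector bundle $P$ of rank $d+k$. The composite $F_WF_V^L$ is defined on the open set where $\alpha$ is surjective, and $F_V^LF_W$ on the open set where $\beta$ is injective. The remaining strata of these two maps produce the contractions.

Two pieces of notation are needed. First, given an extension $K'\to K\to K''$ of bundles of ranks $a$ and $b$, let $U=\Hom(K'',K')$ be the unipotent radical of the corresponding parabolic subgroup, and put
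\[
\delta_{a,b}W=\RG(U,W)\otimes(\det K')^b,\qquad
\delta^*_{a,b}V=\RG(U,V^\vee)^\vee\otimes(\det K'')^a .
\]
These are graded by the central weight of either factor of $\GL_a\times\GL_b$. Each component is a representation, and the dual is taken componentwise. For $0\le c\le\min(k,l)$, put
\[
V_c^+=\delta^*_{c,k-c}V,\quad W_c^+=\delta_{c,l-c}W,\quad
V_c^-=\delta^*_{k-c,c}V,\quad W_c^-=\delta_{l-c,c}W.
\]
We denote the rank $c$ factor by $C$. It is $K'$ for the sign $+$ and $K''$ for the sign $-$.

Second, for a connective almost perfect complex $\cN$ and $t\in\ZZ$, let
\[
\Loc^t(\cN)=\fib\bigl(\Sym^t\cN\to p_*\cO_{\mathbb P(\cN)}(t)\bigr),
\]
where $p$ is the projection. This is the degree $t$ part of the local cohomology of $\Sym\cN$ along the zero section. On $\Gr_m\times B\GL_c$, put
\begin{align*}
\cP^+_{t,u}&=\Sym^t(R_m\otimes C^\vee)\otimes\Gamma^u(Q_m\otimes C^\vee),\\
\cP^-_{t,u}&=\Loc^t(R_m\otimes C^\vee)\otimes\Sym^u(Q_m^\vee\otimes C)\otimes\det(Q_m^\vee\otimes C).
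\end{align*}
A complex occurring in a composition stands for the tensor product with it. The compositions below are formed over the base $X\times B\GL_c$. The symbol $(-)^{\GL_c}$ means that we keep the finitely many components of total central weight zero and push the kernel forward along $B\GL_c$.

\begin{maintheorem}\label{thm:A}
Let $\cE$ be connective and almost perfect, and let $d,k,l\ge0$ with $d+k\ge l$. There is a Fourier--Mukai functor $\cM_{V,W}\colon\cC_d\to\cC_{d+k-l}$ over $X$ with two canonical finite filtrations, compatible with base change. Their graded pieces $\cG_c^+$ and $\cG_c^-$, $0\le c\le\min(k,l)$, are attached in decreasing order of $c$ and have the following properties.
\begin{enumerate}
\item $\cG_0^+\simeq F_V^LF_W$ and $\cG_0^-\simeq F_WF_V^L[-kl]$.
\item $\cG_c^+$ has a finite filtration with graded pieces
\[
\bigl(F^L_{V_c^+}\circ\cP^+_{t,u}\circ F_{W_c^+}\bigr)^{\GL_c}[-kc],\qquad t,u\ge0 .
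\]
\item $\cG_c^-$ has a convergent filtration with graded pieces
\[
\bigl(F_{W_c^-}\circ\cP^-_{t,u}\circ F^L_{V_c^-}\bigr)^{\GL_c}[cd-kl],\qquad t\in\ZZ,\ u\ge0 .
\]
\item If $\cE$ is perfect of Tor-amplitude in $[0,1]$ and rank $r$, the filtration in \textup{(3)} is finite. With $m=d+k-c$, its coefficients are
\[
\cP^-_{c(m-r)-t,\,u}\simeq\bigl(\cP^+_{t,u}\otimes\det(\cE\otimes C^\vee)\bigr)^\vee[c(m-r)] .
\]
\end{enumerate}
\end{maintheorem}

For $k=l=1$ and $\cE$ as in (4), we recover the sequences \eqref{eq:JZ} and their graded pieces, with $\cG_1^\pm[1]$ in the role of $\mathcal H^\pm$. The infinite filtration in (3) cannot be avoided: for a coherent sheaf of homological dimension at least two, no relation \eqref{eq:JZ} with finite perfect corrections holds on all the Grassmannians, for any pair $(i,j)$ (Proposition~\ref{prop:sharp}).

In characteristic zero the graded pieces can be evaluated. For a set of integers $J=\{j_1<\dots<j_l\}$, put
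\[
F_J=F_{j_l}\cdots F_{j_1},\qquad\lambda(J)=(j_l-l+1,\dots,j_2-1,j_1).
\]
Let $\Delta_J$ and $\nabla_J$ be the Weyl and dual Weyl modules of highest weight $\lambda(J)$, so that $F_J\simeq F_{\nabla_J}$. For sets $I,J$ of the same size, let $\mathbb S^{J/I}$ be the derived Schur functor of the skew shape $\lambda(J)/\lambda(I)$; it is zero unless $\lambda(I)\le\lambda(J)$ entrywise. For any $I,J$, let $\inv(I,J)$ count the pairs $(i,j)\in I\times J$ with $i<j$.

\begin{maintheorem}\label{thm:B}
Suppose that $X$ is defined over $\mathbb Q$ and that $\cE$ is perfect of Tor-amplitude in $[0,1]$ and rank $r$. Take $V=\nabla_I$ and $W=\nabla_J$. Then the associated graded functors of $\cG_c^+$ and $\cG_c^-$ are the direct sums, over $I=I'\sqcup I''$ and $J=J'\sqcup J''$ with $|I'|=|J'|=c$, of
\[
F^L_{I''}\circ\mathbb S^{J'/I'}(R\oplus Q)\circ F_{J''}[s^+]
\]
and
\[
F_{J''}\circ\bigl(\mathbb S^{I'/(J'+r)}(R\oplus Q)\otimes(\det\cE)^c\bigr)^\vee\circ F^L_{I''}[s^-],
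\]
respectively, where
\begin{align*}
s^+&=-kc-\inv(I'',I')-\inv(J',J''),\\
s^-&=c(2d+k-c-r)-kl-\inv(I',I'')-\inv(J'',J').
\end{align*}
\end{maintheorem}

By the Jacobi--Trudi identity, $\mathbb S^{J'/I'}(R\oplus Q)$ has class $\det([\Sym^{j-i}\cE])_{i\in I',j\in J'}$ in $K_0$. Theorem~\ref{thm:B} therefore lifts Wick's formula term by term. It is false in characteristic two (Remark~\ref{rem:char2}), where Theorem~\ref{thm:A} still applies.

Finally, let $\cE$ be perfect of Tor-amplitude in $[0,1]$ and rank zero, over any base. Jiang and Zong prove that $\Psi_{d,a}=\det Q_d\otimes F_a$ is spherical. Its twist $T_{d,a}=\cofib(\Psi_{d,a}\Psi_{d,a}^R\to\mathrm{id})$ satisfies
\begin{equation}\label{eq:JZflop}
(\Phi_{d,0}\Phi_{d,0}^\vee)^{-1}\simeq T_{d,d}\cdots T_{d,1},
\end{equation}
where $\Phi_{d,0}$ and $\Phi^\vee_{d,0}$ are the incidence equivalences between the rank $d$ Grassmannians of $\cE$ and $\cE^\vee[1]$ \cite[Theorems 4.5 and 4.7]{JZ}. We evaluate every such ordered product.

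\begin{maintheorem}\label{thm:C}
Suppose $r=0$ and $d\ge1$. For every set $I=\{i_1<\dots<i_m\}$, there is an equivalence of endofunctors of $\Perf(\Gr_d)$,
\[
T_{d,i_m+1}\cdots T_{d,i_1+1}\simeq(\det\cE)^m\otimes\cM_{\Delta_I,\nabla_I}[m(m-2d)].
\]
In particular, $\cM_{\Delta_I,\nabla_I}$ is an autoequivalence. If $\mathbf 1$ is the trivial representation of $\GL_d$, then
\[
(\Phi_{d,0}\Phi^\vee_{d,0})^{-1}\simeq(\det\cE)^d\otimes\cM_{\mathbf 1,\mathbf 1}[-d^2].
\]
\end{maintheorem}

Here $F_{\mathbf 1}$ is the direct image along $\Gr_d\to X$, and the kernel of $\cM_{\mathbf 1,\mathbf 1}$ is the direct image of a line bundle on $\cY$. Theorem~\ref{thm:A} gives the inverse flop--flop two finite filtrations. One passes through $\Gr_0,\dots,\Gr_d$, and the other through $\Gr_d,\dots,\Gr_{2d}$. We do not compute the extension classes in any of these filtrations.

\subsection{Related work}

The closest work is \cite{JZ}, which uses a common blow-up of the two convolution spaces. For $k=l=1$, our stack $\cY$ is closely related to the deformation space of that blow-up; see Lemma~\ref{lem:compare}. The one-step relation for ordinary Grassmannians, in a range of degrees, is due to Hsu \cite{Hsu}. The Clifford action on $K_0$ for complexes of positive rank is due to Jiang, Li, and Zhao \cite{JLZ}. We rely on Jiang's theory of derived projectivizations and Grassmannians \cite{J1,J2}, and on the Rees algebras of Hekking, Khan, and Rydh \cite{HKR}. The comparison of a Rees algebra with the cohomology of its blow-up follows Zhao \cite{Zh} and \cite{JZ}.

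The use of weights to control local cohomology goes back to Teleman \cite{Te}, and was developed for derived stacks by Halpern-Leistner \cite{HL}. Our second filtration comes from a stratification of that type. The first is a coherent analogue of the geometric lemma of Bernstein and Zelevinsky \cite{BZ}; for constructible sheaves on smooth stacks, see Bu and Hennecart \cite{BH}. The estimate that gives convergence in positive characteristic adapts Totaro's use of the bar resolution \cite{To}.

For $d=1$, the last formula of Theorem~\ref{thm:C} is that of Jiang and Leung \cite{JL}, in the generality of \cite{JZ}. Twists for Grassmannian flops were introduced by Donovan and Segal \cite{DS}, and Halpern-Leistner and Shipman \cite{HLS} factor window shifts into spherical twists. Our filtrations of the flop--flop resemble the Rickard complexes of Cautis, Kamnitzer, and Licata \cite{CKL} for cotangent bundles.

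\subsection{Conventions and notation}

All functors are derived, and the indexing is homological. We set $\Gr_d=\varnothing$ for $d<0$, and $\Sym^t=\Gamma^t=0$ for $t<0$.

A \emph{representation} of $\GL_l$ is a perfect complex on $X\times B\GL_l$ with finitely many weights. For a weight $\mu$, its \emph{central weight} is $\sum\mu_i$, and we put $|\mu|_-=\sum\max(-\mu_i,0)$.

A decreasing filtration $(\Fil^m)_{m\ge0}$ of a kernel is \emph{convergent} if, on every affine test scheme, the connectivity of $\Fil^m$ tends to infinity. We write $\lc_S$ for local cohomology along $S$.

\section{Flag correspondences and factorizations}

This section describes the stack $\cY$ and its two stratifications.

\subsection{Derived Grassmannians and flag functors}

By \cite[\S4]{J2}, the Grassmannians and flag spaces of a connective almost perfect complex are proper relative derived schemes, and their formation commutes with base change. The relative cotangent complex of $\Gr_d$ is $R_d\otimes Q_d^\vee$. The map $\pi$ is a Grassmann bundle, with dualizing complex $\det(K\otimes Q_d^\vee)[ld]$. For a representation $V$ of $\GL_k$ and $M\in\cC_d$, it follows that
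\begin{equation}\label{eq:adjoint}
F_V^L(M)\simeq\pi_*\bigl(V(K)^\vee\otimes(\det K)^d\otimes\sigma^*M\bigr)[kd].
\end{equation}

For representations $W$ of $\GL_l$ and $W'$ of $\GL_{l'}$, put
\[
W*W'=p_*\bigl(W(K'')\otimes(\det K'')^{-l'}\otimes W'(K')\bigr),
\]
where $p$ is the Grassmannian of rank $l'$ subbundles $K'$ of a rank $l+l'$ bundle, and $K''$ is the quotient. Forgetting the middle term of a flag gives $F_WF_{W'}\simeq F_{W*W'}$. For $J=\{j_1<\dots<j_l\}$, Kempf's vanishing theorem and Serre duality on the complete flag variety give
\begin{equation}\label{eq:kempf}
\chi_{j_l}*\dots*\chi_{j_1}\simeq\nabla_J,\qquad
\chi_{j_1}*\dots*\chi_{j_l}\simeq\Delta_J\bigl[-\tbinom l2\bigr].
\end{equation}

\subsection{Corank strata and torsors}

Let $\cF$ be a connective almost perfect complex on a stack $Y$. Let $Y^{\le m}$ be the open substack where the fibers of $\pi_0\cF$ have dimension at most $m$. The \emph{stratum} $S_m(\cF)$ is the Grassmannian of rank $m$ quotients $\cF\to D$ over $Y^{\le m}$.

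\begin{lemma}\label{lem:corank}
The map $S_m(\cF)\to Y^{\le m}$ is a closed immersion with complement $Y^{\le m-1}$ and conormal complex $\fib(\cF\to D)[-1]\otimes D^\vee$. Locally it is the derived zero locus of a cosection of a connective almost perfect complex.
\end{lemma}

\begin{proof}
Locally on $Y^{\le m}$, choose a map $\cO^m\to\cF$ that is surjective on $\pi_0$. Its fiber $\cF'$ is connective and almost perfect. Every rank $m$ quotient $D$ of $\cF$ is trivialized by $\cO^m$, so such a quotient is the same as a null-homotopy of $\cF'\to\cO^m$. The conormal complex is given by the cotangent formula above.
\end{proof}

For a connective complex $M$, by a \emph{torsor with linear part} $M$ we mean the stack of null-homotopies of a map $M\to\cO[1]$. If $\cO\to\widetilde M\to M$ is the corresponding extension, the torsor is the relative affine scheme of retractions $\widetilde M\to\cO$. Its algebra of functions is $\operatorname{colim}_u\Sym^u\widetilde M$. This algebra thus has an exhaustive increasing filtration with graded pieces $\Sym^uM$, $u\ge0$.

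\subsection{The stack of factorizations}

Fix $d,k,l$, and put $e=d-l$ and $n=d+k$. Let $G=\Gr_{e+k}\times_X\Gr_d$, with universal quotients $Q^{(1)}$ and $Q^{(2)}$. Let $f\colon\cY\to G$ be the stack of factorizations
\[
\cE\xrightarrow{\ \alpha\ }P\xrightarrow{\ \beta\ }Q^{(1)}\oplus Q^{(2)}
\]
of the universal map through a vector bundle of rank $n$. Over an affine scheme, $\cY$ is the quotient of an affine derived scheme by $\GL_n$. Both components of $\beta$ are surjective, so
\[
A=\ker(P\to Q^{(2)}),\qquad B=\ker(P\to Q^{(1)})
\]
are vector bundles of ranks $k$ and $l$. Put
\begin{equation}\label{eq:kernel}
\cK_{V,W}=(\det Q^{(1)})^{-l}\otimes W(B)\otimes V(A)^\vee\otimes(\det A)^d[ke].
\end{equation}
We will show that the direct image $f_*\cK_{V,W}$ commutes with base change. It is by definition the kernel of $\cM_{V,W}$.

At a point of $\cY$, the cokernel of $\beta$ has dimension $e+\dim(A\cap B)$, while the cokernel of $\alpha$ is a quotient of both $A$ and $B$. The strata of the two maps are therefore
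\[
S_c^+=S_{e+c}(\cofib\beta),\qquad S_c^-=S_c(\cofib\alpha),\qquad0\le c\le\min(k,l).
\]

Let $Z_c^\downarrow\to G$ classify common quotients $Q_{e+c}$ of $Q^{(1)}$ and $Q^{(2)}$ under $\cE$. Put
\[
\bar A=\ker(Q^{(1)}\to Q_{e+c}),\qquad\bar B=\ker(Q^{(2)}\to Q_{e+c}).
\]
Let $\cB_c^+\to Z_c^\downarrow$ classify a rank $c$ bundle $C$ with two extensions $C\to A\to\bar A$ and $C\to B\to\bar B$.

Dually, let $Z_c^\uparrow\to G$ classify quotients $Q_{n-c}$ of $\cE$ that dominate $Q^{(1)}$ and $Q^{(2)}$. On this space put
\[
\bar A=\ker(Q_{n-c}\to Q^{(2)}),\qquad\bar B=\ker(Q_{n-c}\to Q^{(1)}).
\]
Let $\cB_c^-\to Z_c^\uparrow$ classify a rank $c$ bundle $C$ with two extensions $\bar A\to A\to C$ and $\bar B\to B\to C$. In both cases $\bar A$ and $\bar B$ have ranks $k-c$ and $l-c$.

\begin{lemma}\label{lem:strata}
The following descriptions are compatible with the bundles $A$ and $B$.
\begin{enumerate}
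\item $S_c^+$ is a torsor over $\cB_c^+$ with linear part $R_{e+c}\otimes C^\vee$. Its conormal complex is $Q_{e+c}^\vee\otimes C$.
\item $S_c^-$ is a torsor over $\cB_c^-$ with linear part $Q_{n-c}^\vee\otimes C$. Its conormal complex is $R_{n-c}\otimes C^\vee$.
\end{enumerate}
In particular, $S_0^+=Z_0^\downarrow$ and $S_0^-=Z_0^\uparrow$.
\end{lemma}

\begin{proof}
(1) A point of $S_c^+$ consists of a surjection $(p_1,-p_2)\colon Q^{(1)}\oplus Q^{(2)}\to Q_{e+c}$, with kernel $P_1$ say, together with a lift of $\beta$ to a surjection $P\to P_1$. The maps $p_1$ and $p_2$ agree on $\cE$, which surjects onto both sources. Hence they have the same image and are both surjective. This gives a point of $Z_c^\downarrow$.

Put $C=\ker(P\to P_1)$ and $E=\ker(P\to Q_{e+c})$. Then $E$ is an extension of $\bar A\oplus\bar B$ by $C$, which is the same as the pair of extensions $A,B$. The bundle $P$ is the pushout of $\cE\leftarrow R_{e+c}\to E$. So the remaining datum is a lift of $R_{e+c}\to\bar A\oplus\bar B$ to $E$, that is, a null-homotopy of a map $R_{e+c}\to C[1]$. Finally, the fiber of $\cofib\beta\to Q_{e+c}$ is $C[1]$, and Lemma~\ref{lem:corank} gives the conormal complex.

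(2) A point of $S_c^-$ consists of a surjection $P\to C$ and a lift of $\alpha$ to a surjection onto its kernel $Q_{n-c}$. Over the resulting point of $Z_c^\uparrow$, the stratum classifies extensions $Q_{n-c}\to P\to C$ together with extensions to $P$ of the two maps $Q_{n-c}\to Q^{(i)}$.

Such an extension of the map to $Q^{(2)}$ is a presentation of $P$ as the pushout of an extension $\bar A\to A\to C$, and similarly for $Q^{(1)}$ and $B$. The data are therefore a point of $\cB_c^-$ and an isomorphism between two extensions of $C$ by $Q_{n-c}$. The latter is a null-homotopy of a map $C\to Q_{n-c}[1]$. The fiber of $\cofib\alpha\to C$ is $R_{n-c}[1]$, which gives the conormal complex.
\end{proof}

\section{Local cohomology and the two filtrations}

We now compute the contribution of each stratum. Outside characteristic zero the stabilizers of $\cY$ have infinite cohomological dimension, so convergence and base change both require an argument. The estimates that we use are proved in Appendix~\ref{app}.

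\subsection{The Rees filtration}

Let $\cN$ be perfect of Tor-amplitude in $[0,1]$ and rank $\rho$. Jiang's generalization of Serre's theorem \cite[Theorem 5.6]{J1} states that
\begin{equation}\label{eq:serre}
\Loc^t(\cN)\simeq\bigl(\Sym^{-\rho-t}\cN\otimes\det\cN\bigr)^\vee[-\rho].
\end{equation}
For other complexes we have the following bound.

\begin{lemma}\label{lem:loc}
Let $M$ be a connective almost perfect complex on an affine scheme, and let $D$ be the standard representation of $\GL_c$. There is a constant $N$ such that, for all $t$ and $\mu$, the weight $\mu$ component of $\Loc^t(M\otimes D^\vee)$ is $(2|\mu|_--N)$-connective. In particular, $\Loc^t(M\otimes D^\vee)$ is $(\max(2t,0)-N)$-connective.
\end{lemma}

\begin{proof}
Choose a map $M_1=[\cO^{g_1}\to\cO^{g_0}]\to M$ whose cofiber $M_2$ is $2$-connective. It is surjective on $\pi_0$, so the local cohomology can be computed over $\Sym(M_1\otimes D^\vee)$. The filtration of a symmetric algebra attached to a cofiber sequence then gives $\bigoplus_t\Loc^t(M\otimes D^\vee)$ an equivariant exhaustive increasing filtration with graded pieces
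\[
\Bigl(\bigoplus\nolimits_t\Loc^t(M_1\otimes D^\vee)\Bigr)\otimes\Sym^q(M_2\otimes D^\vee),\qquad q\ge0.
\]
By \eqref{eq:serre}, the first factor is $(-cg_0)$-connective and all entries of its weights are at least $-g_1$. The second factor is $2q$-connective by d\'ecalage \cite[Proposition 25.2.4.2]{SAG}, and its weights have $|\mu|_-=q$. Thus $N=cg_0+2cg_1$ works. The last assertion holds because the central weight of $\Loc^t(M\otimes D^\vee)$ is $-t$.
\end{proof}

\begin{lemma}\label{lem:rees}
Let $i\colon S\to Y$ be a closed corank stratum in a quasi-compact algebraic stack, with conormal complex $\cN$. Then $\lc_S\cO_Y$ has a canonical exhaustive decreasing filtration $(\Fil^t)_{t\in\ZZ}$, compatible with base change, with graded pieces $i_*\Loc^t(\cN)$. There is a constant $N$ such that $\Fil^t$ is $(\max(2t,0)-N)$-connective.
\end{lemma}

\begin{proof}
Let $\cR=\bigoplus_{t\in\ZZ}\cR_t$ be the extended Rees algebra of $i$. It is a graded $\cO_Y[\tau^{-1}]$-algebra whose formation commutes with base change. It satisfies $\cR_t\simeq\cO_Y$ for $t\le0$ and $\cR/\tau^{-1}\simeq i_*\Sym\cN$ \cite[Theorem 3.19, Proposition 3.21, Corollary 3.22]{HKR}.

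Define $\Fil^t$ as the degree $t$ part of the local cohomology of $\cR$ along the closed subset $S\times\mathbb A^1$ of $\Spec\cR$. The transition maps are multiplication by $\tau^{-1}$. Inverting $\tau^{-1}$ identifies the colimit with $\lc_S\cO_Y$, and reducing modulo $\tau^{-1}$ gives the graded pieces.

By Lemma~\ref{lem:corank}, $i$ is locally a base change of the zero section of $\Spec\Sym\cN'$, with $\cN'$ connective and almost perfect. The extended Rees algebra of this zero section is freely generated by $\tau^{-1}$ and by $\cN'$ in degree one. Hence $\Fil^t$ is locally a pullback of the $\Sym\cN'$-module $\bigoplus_{m\ge t}\Loc^m(\cN')$. Now apply Lemma~\ref{lem:loc} with $c=1$.
\end{proof}

\subsection{The contribution of a stratum}

Let $T$ be affine. Let $Y$ and $Z$ be quasi-compact algebraic stacks over $T$ with affine diagonal, let $i\colon S\to Y$ be a closed corank stratum, and let $\cK\in\Perf(Y)$. Suppose that there are maps $S\xrightarrow{a}\cB\to Z$ over $T$ with the following properties.
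\begin{enumerate}
\item[(i)] $\cB$ classifies a bundle $D$ of rank $c\ge1$ and an extension of $D$ by a fixed vector bundle on $Z$. Thus, locally on $Z$, it is the classifying stack of $\GL(D)\ltimes\Hom(D,\ZZ^h)$.
\item[(ii)] $a$ is a torsor with linear part $M\otimes D$, where $M$ is a connective complex on $Z$.
\item[(iii)] The conormal complex of $S$ is the pullback of $M'\otimes D^\vee$, where $M'$ is connective and almost perfect on $Z$.
\item[(iv)] $\cK|_S\simeq a^*\cK'$ with $\cK'$ perfect, and all central weights of $\cK'$ for $\GL(D)$ are at least $w$.
\end{enumerate}

\begin{proposition}\label{prop:stratum}
The complex $\RG(Y,\lc_S\cK)$ has a canonical complete decreasing filtration with graded pieces
\begin{equation}\label{eq:pieces}
\RG\bigl(\cB,\ \cK'\otimes\Loc^t(M'\otimes D^\vee)\otimes\Sym^u(M\otimes D)\bigr),\qquad0\le u\le t-w.
\end{equation}
For all other $(t,u)$, the expression \eqref{eq:pieces} vanishes. Moreover:
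\begin{enumerate}
\item If $M'$ is perfect of Tor-amplitude in $[0,1]$ and rank $\rho$, the filtration is finite. If also $w+c\rho>0$, then $\RG(Y,\lc_S\cK)=0$.
\item If $Z$ is a derived scheme, the filtration is convergent and commutes with every affine base change $T'\to T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a discrete sheaf on $S$ \emph{positive} if its direct image on $\cB$ has only positive central weights. Since $a$ is affine, subquotients of positive sheaves are positive. Positive sheaves have no cohomology, by Lemma~\ref{lem:H}(1) and descent along $Z$.

Cohomology on $Y$ commutes with filtered colimits of discrete sheaves and with Postnikov limits. Therefore $\RG(Y,\cF)=0$ whenever $\cF$ is bounded below and its homotopy sheaves are filtered colimits of finite extensions of direct images of positive sheaves. The same principle holds on $\cB$.

Tensor the filtration of Lemma~\ref{lem:rees} with $\cK$. By the projection formula, its $t$-th graded piece has the same cohomology as
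\begin{equation}\label{eq:grt}
\cK'\otimes\Loc^t(M'\otimes D^\vee)\otimes a_*\cO_S
\end{equation}
on $\cB$. The central weights of \eqref{eq:grt} are at least $w-t$. Hence $\lc_S\cK/(\Fil^w\otimes\cK)$ has no cohomology, and only the indices $t\ge w$ remain. The resulting filtration is complete: $\RG(Y,-)$ is a limit over affine schemes mapping to $Y$, and on each of them $\lim_t(\Fil^t\otimes\cK)=0$.

For fixed $t$, filter $a_*\cO_S$ by the pieces $\Sym^u(M\otimes D)$. The quotient of \eqref{eq:grt} by the stage $u=t-w$ has positive central weights, so it has no cohomology. This gives \eqref{eq:pieces}, and the same weight count gives the vanishing for the other indices.

In case (1), formula \eqref{eq:serre} restricts the indices to $w\le t\le-c\rho$. This proves both assertions.

For (2), note that $\cK'$ is bounded below with finitely many weights, and that $\Sym^u(M\otimes D)$ is connective and its weights have nonnegative entries. By Lemma~\ref{lem:loc}, the integrand of \eqref{eq:pieces} therefore satisfies the hypothesis of Lemma~\ref{lem:moderate} on a finite affine cover of $Z$, with a constant $N$ independent of $t$ and $u$. It is also $(2t-N)$-connective. Its direct image on $Z$ is thus $(t/c-N)$-connective and commutes with base change.

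The map $Z\to T$ has finite cohomological dimension and satisfies base change. So the pieces \eqref{eq:pieces} commute with base change, and their connectivity tends to infinity with $t$. By completeness the filtration is convergent, over $T$ and over $T'$. Each homotopy group is then computed by a finite stage, and base change follows.
\end{proof}

\subsection{Comparison of the compositions}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We work over an affine scheme $T\to G$. The open sets $\cY^{\le m}$ attached to $\beta$, respectively $\alpha$, give finite filtrations of $\RG(\cY_T,\cK_{V,W})$. The graded piece indexed by $c$ is the cohomology of $\lc_{S_c^\pm}\cK_{V,W}$ on the open set in which $S_c^\pm$ is closed. The deepest stratum is attached first.

For $c=0$, the stratum is $Z_0^\downarrow$ or $Z_0^\uparrow$, and base change is clear. For $c\ge1$, Lemma~\ref{lem:strata} allows us to apply Proposition~\ref{prop:stratum}, with
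\[
(D,M,M')=(C^\vee,R_{e+c},Q_{e+c}^\vee)\ \text{ for }S_c^+,\qquad
(D,M,M')=(C,Q_{n-c}^\vee,R_{n-c})\ \text{ for }S_c^-.
\]
In both cases $Z$ is a derived scheme. All the filtrations therefore commute with base change in $T$, and they define filtered kernels on $G$.

In the first case $M'$ is a vector bundle, so the filtration is finite. In the second it is convergent, and it is finite under the hypothesis of (4). The bounds on the indices are uniform on $G$, since $V$ and $W$ have finitely many weights.

It remains to identify the pieces \eqref{eq:pieces}. We first push forward along $\cB_c^\pm\to Z\times B\GL_c$. This takes the cohomology of the two unipotent radicals acting on $V(A)^\vee$ and $W(B)$. In each central weight of $\GL_c$ their normalized Hochschild complexes are finite, so the K\"unneth, projection, and base change formulas hold. Only central weight zero survives the direct image along $B\GL_c$.

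On $S_c^+$, write $Q=Q_{e+c}$. By \eqref{eq:serre}, the local cohomology contributes
\[
\Gamma^u(Q\otimes C^\vee)\otimes(\det Q)^c\otimes(\det C)^{-e-c}[-c(e+c)],
\]
and the torsor contributes $\Sym^t(R_{e+c}\otimes C^\vee)$. Here we have renamed the indices to match (2). We have $\det Q^{(1)}=\det Q\otimes\det\bar A$ and $\det A=\det C\otimes\det\bar A$. The product of these contributions with \eqref{eq:kernel} is therefore $\cP^+_{t,u}[-kc]$ tensored with
\[
\bigl(V(A)^\vee(\det\bar A)^{-c}\bigr)\otimes(\det\bar A)^{e+c}[(k-c)(e+c)]
\otimes(\det Q)^{-(l-c)}\otimes\bigl(W(B)(\det C)^{l-c}\bigr).
\]
Unipotent cohomology turns the two outer factors into $(V_c^+)^\vee$ and $W_c^+$. By \eqref{eq:adjoint} and base change, the result is the convolution kernel of $F^L_{V_c^+}\circ\cP^+_{t,u}\circ F_{W_c^+}[-kc]$ on $Z_c^\downarrow$. This proves (2), and for $c=0$ it gives the first half of (1).

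On $S_c^-$, write $Q=Q_{n-c}$. We have $\det Q=\det Q^{(1)}\otimes\det\bar B$ and $\det A=\det\bar A\otimes\det C$. So \eqref{eq:kernel} equals $\det(Q^\vee\otimes C)[cd-kl]$ tensored with
\[
(\det Q^{(1)})^{-(l-c)}\otimes\bigl(W(B)(\det\bar B)^c\bigr)\otimes
\bigl(V(A)^\vee(\det C)^{-(k-c)}\bigr)\otimes(\det\bar A)^d[(k-c)d].
\]
Unipotent cohomology turns the two middle factors into $W_c^-$ and $(V_c^-)^\vee$. The local cohomology and the torsor supply the remaining factors of $\cP^-_{t,u}$. This proves (3) and the second half of (1). The formula in (4) is \eqref{eq:serre} for the complex $R_m\otimes C^\vee$, which has rank $c(r-m)$.
\end{proof}

\section{Wick's formula}

We evaluate the graded pieces in characteristic zero, and then show that the hypotheses in Theorem~\ref{thm:B} and Theorem~\ref{thm:A}(4) cannot simply be dropped.

\subsection{Characteristic zero}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
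Put $\varrho=(l-1,\dots,1,0)$. Over $\mathbb Q$, Kostant's theorem \cite{Kos} states that $H^p(U,\nabla_J)$ is the sum of the irreducible representations of the Levi subgroup with highest weights $v(\lambda(J)+\varrho)-\varrho$, where $v$ runs over the shuffles of length $p$. The sequence $\lambda(J)+\varrho$ is $J$ in decreasing order, so
\[
\delta_{a,b}\nabla_J\simeq\bigoplus_{J=J_1\sqcup J_2,\ |J_1|=a}\nabla_{J_1}(K')\otimes\nabla_{J_2}(K'')[-\inv(J_1,J_2)].
\]
Applying this to $\nabla_I^\vee\simeq\nabla_{k-1-I}$ gives
\[
\delta^*_{a,b}\nabla_I\simeq\bigoplus_{I=I_1\sqcup I_2,\ |I_1|=a}\nabla_{I_1}(K')\otimes\nabla_{I_2}(K'')[\inv(I_2,I_1)].
\]
In characteristic zero $\bigoplus_{t,u}\cP^+_{t,u}\simeq\Sym((R\oplus Q)\otimes C^\vee)$. For any connective complex $M$, the Cauchy formula and the Littlewood--Richardson rule give
\[
\bigl(\nabla_{I'}(C)^\vee\otimes\nabla_{J'}(C)\otimes\Sym(M\otimes C^\vee)\bigr)^{\GL_c}\simeq\mathbb S^{J'/I'}(M).
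\]
Substitute these formulas in Theorem~\ref{thm:A}(2), with $I'=I_1$ and $J'=J_1$. Since $F^L_{V[s]}=F_V^L[-s]$, this gives the first expression.

For the second, take $I'=I_2$ and $J'=J_2$ in Theorem~\ref{thm:A}(3) and (4). We have
\[
\nabla_{J'}(C)\otimes\det(\cE\otimes C^\vee)^\vee\simeq\nabla_{J'+r}(C)\otimes(\det\cE)^{-c}.
\]
The invariants are thus dual to those above, with $(I',J')$ replaced by $(J'+r,I')$. Apart from the inversions, the shift is $cd-kl+c(d+k-c-r)$, as claimed.
\end{proof}

\begin{remark}\label{rem:char2}
Take $d=0$, $I=\{0,3\}$, and $J=\{1,2\}$, over a field. Only $c=2$ and $t=u=0$ occur in Theorem~\ref{thm:A}(2). Hence $\cM_{\nabla_I,\nabla_J}$ is the tensor product with
\[
\mathbf R\!\Hom_{\GL_2}\bigl(\Sym^2C,\textstyle\bigwedge^2C\bigr)[-4].
\]
This is nonzero in characteristic two, because of the map $xy\mapsto x\wedge y$. On the other hand, $\mathbb S^{J/I}=0$. So Theorem~\ref{thm:B} fails there.
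\end{remark}

\subsection{Finiteness and Tor-amplitude}

\begin{proposition}\label{prop:sharp}
Let $X$ be the spectrum of a field $\kappa$. Suppose that $g=\dim\pi_0\cE\ge1$ and $\pi_2\cE\ne0$, and let $\kappa_y$ be the residue field at the unique point $y$ of $\Gr_g$. For all $i,j\in\ZZ$, we have $F_jF_i^L(\kappa_y)=0$, while $F_i^LF_j(\kappa_y)$ is unbounded.
\end{proposition}

\begin{proof}
The first assertion holds because $\Gr_{g+1}$ is empty. Write $\cE=\kappa^g\oplus\kappa[2]\oplus\cE'$, and let $\mathbb G_m$ scale $\cE'$. Applying Theorem~\ref{thm:A} over $B\mathbb G_m$ makes the filtrations equivariant.

The scheme $\Gr_g$ is affine and $R_g$ is $1$-connective, so $\Loc^t(R_g)=\Sym^tR_g$. The fiber of $R_g$ at $y$ is $\kappa[2]\oplus\cE'$. Since $\cG_0^-=0$, the complex $\cM_{\chi_i,\chi_j}(\kappa_y)$ has a convergent filtration with graded pieces
\[
\Sym^t(\kappa[2]\oplus\cE')\otimes\Sym^u(\kappa^g)[g-1],\qquad t=u+g+j-i,\quad u\ge0.
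\]
The invariant part of the first factor is $\Sym^t(\kappa[2])=\kappa[2t]$ for $t\ge0$. The invariant parts of the pieces thus lie in infinitely many degrees of the same parity, and they cannot cancel. The invariant part of $\cG_1^+(\kappa_y)$ is bounded, by Theorem~\ref{thm:A}(2). Hence $\cG_0^+(\kappa_y)=F_i^LF_j(\kappa_y)$ is unbounded.
\end{proof}

If $\cE$ is a coherent sheaf on a Noetherian scheme, its derived fiber at a point satisfies these hypotheses exactly when $\cE$ has projective dimension at least two there. The functors commute with base change, and tensor products with perfect complexes preserve boundedness. Thus, among coherent sheaves, fiber sequences of kernels of the form \eqref{eq:JZ} with finite perfect corrections exist for all $d\ge1$ if and only if the homological dimension is at most one.

\section{Rank zero: products of twists and flops}

In this section $\cE$ is perfect of Tor-amplitude in $[0,1]$ and rank $r$. We first show, for every $r$, that the functors $\cM_{V,W}$ are multiplicative when the weights allow no contraction. We then specialize to $r=0$.

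\subsection{Multiplicativity}

For a representation $W$ of $\GL_l$ with $l\ge1$, let $\min W$ be the least entry of its weights, and let $\max W$ be the greatest entry plus $l-1$. For $\Delta_J$ and $\nabla_J$, these numbers are $\min J$ and $\max J$.

\begin{theorem}\label{thm:mult}
Let $V,W,V',W'$ be representations of general linear groups of positive ranks $k,l,k',l'$. Suppose that
\[
\max W'<\min V,\qquad\max V'<\min W+r.
\]
If $d_3$, $d_2=d_3+k'-l'$, and $d_1=d_2+k-l$ are nonnegative, there is a canonical equivalence of functors $\cC_{d_3}\to\cC_{d_1}$,
\[
\cM_{V'*V,\,W*W'}[k'l]\simeq\cM_{V,W}\,\cM_{V',W'}.
\]
\end{theorem}

\begin{proof}
Work over an affine scheme mapping to $\Gr_{d_1}\times_X\Gr_{d_3}$, with quotients $Q^{(1)}$ and $Q^{(3)}$. Let $\cY''$ be the stack of factorizations for the left side, with bundles $P'',A'',B''$. Let $\widetilde\cY\to\cY''$ classify subbundles $A\subset A''$ of rank $k$ and $B'\subset B''$ of rank $l'$. Put
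\[
P=P''/B',\qquad P'=P''/A,\qquad B=B''/B',\qquad A'=A''/A,
\]
and define
\begin{multline*}
\widetilde\cK=(\det Q^{(1)})^{-l}\otimes W(B)\otimes(\det P)^{-l'}\otimes W'(B')\\
\otimes V(A)^\vee\otimes(\det A)^{d_3+k'}\otimes V'(A')^\vee\otimes(\det A')^{d_3}[k(d_2-l)+k'(d_3-l')].
\end{multline*}
We have $\det P=\det Q^{(1)}\otimes\det B$. By duality on the Grassmannian of subbundles $A\subset A''$, the direct image of $V(A)^\vee\otimes(\det A)^{k'}\otimes V'(A')^\vee$ is $(V'*V)(A'')^\vee[-kk']$. Hence the direct image of $\widetilde\cK$ on $\cY''$ is $\cK_{V'*V,W*W'}[k'l]$. We now remove two families of strata without changing the cohomology of $\widetilde\cK$.

First, stratify $\widetilde\cY$ by the corank $d_2+c$ of $P''\to P\oplus P'$. For $c\ge0$, let $Z_c$ be the stack of diagrams of vector bundles under $\cE$,
\[
Q^{(1)}\leftarrow P\twoheadrightarrow Q\twoheadleftarrow P'\to Q^{(3)},\qquad\operatorname{rank}Q=d_2+c.
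\]
As in Lemma~\ref{lem:strata}(1), the stratum classifies a point of $Z_c$, an extension $C\to P''\to P\times_QP'$, and a lift to $P''$ of the map from $\cE$. Its conormal complex is $Q^\vee\otimes C$.

For $c\ge1$, Proposition~\ref{prop:stratum} applies with $D=C^\vee$, $M=\cE$, and $\rho=d_2+c$. Among the bundles occurring in $\widetilde\cK$, only $A$ and $B'$ contain $C$. So we may take
\[
w=c\bigl(\min V-d_3-k'-(\max W'-l'+1)\bigr).
\]
Then $w+c\rho=c(\min V-\max W'+c-1)>0$, and the stratum contributes nothing. We may therefore restrict to the open stratum $Z_0$.

Second, stratify $Z_0$ by the corank $c$ of $\cE\to Q$. On a stratum with $c\ge1$, let $D$ be the cokernel, and let $P_0,Q_0,P_0'$ be the kernels of the maps from $P,Q,P'$ to $D$. Let $Z$ be the stack of diagrams $Q^{(1)}\leftarrow P_0\to Q_0\leftarrow P_0'\to Q^{(3)}$ under $\cE$ in which $\cE\to Q_0$ is surjective.

As in Lemma~\ref{lem:strata}(2), the stratum classifies a point of $Z$, two extensions
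\[
\ker(P_0\to Q^{(1)})\to B\to D,\qquad\ker(P_0'\to Q^{(3)})\to A'\to D,
\]
and an isomorphism between the two induced extensions of $D$ by $Q_0$. Proposition~\ref{prop:stratum} applies with $M=Q_0^\vee$, $M'=\fib(\cE\to Q_0)$, and $\rho=r-d_2+c$. The bundle $D$ occurs in $B$, $P$, and $A'$, while $A$ and $B'$ come from $Z$. So we may take
\[
w=c\bigl(\min W-l'+d_3-(\max V'-k'+1)\bigr).
\]
Then $w+c\rho=c(\min W+r-\max V'+c-1)>0$, and these strata also contribute nothing.

The remaining open set is $\cY\times_{\Gr_{d_2}}\cY'$, where $\cY$ and $\cY'$ are the stacks of factorizations for the two factors on the right side. There $\det P=\det Q\otimes\det A$, so $\widetilde\cK$ restricts to $\cK_{V,W}\boxtimes\cK_{V',W'}$.

By the proof of Theorem~\ref{thm:A}, the direct images of both kernels are locally bounded below and commute with base change. Base change to split square-zero extensions gives the projection formula for bounded below modules, and hence the K\"unneth formula. The cohomology of $\cK_{V,W}\boxtimes\cK_{V',W'}$ is therefore the convolution of the two direct images. All the restriction maps are natural in the affine test scheme, so they give an equivalence of kernels.
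\end{proof}

\subsection{Spherical twists and flop--flop}

To use the twists of \cite{JZ}, we identify their functor $\cM$ with ours. Let $k=l=1$ and $d\ge1$. On $Z_0^\downarrow$, put $L^{(s)}=\ker(Q^{(s)}\to Q_{d-1})$ for $s=1,2$. Let $\cR$ be the extended Rees algebra of the diagonal $\Flag(\cE;d-1,d)\to Z_0^\downarrow$. In \cite[\S2.3]{JZ}, the functor $\cM$ of \eqref{eq:JZ} is denoted by $\cM_{j,i}$ and is defined by the kernel
\begin{equation}\label{eq:JZkernel}
(\det Q^{(1)})^{-1}\otimes(L^{(1)})^{d-i}\otimes(L^{(2)})^j\otimes\cR_{d+j-i}[d-1]
\end{equation}
on $Z_0^\downarrow$.

\begin{lemma}\label{lem:compare}
The kernel \eqref{eq:JZkernel} defines the functor $\cM_{\chi_i,\chi_j}$.
\end{lemma}

\begin{proof}
Let $\widehat\cY\to\cY$ be the Grassmannian of rank $d-1$ quotients of $\cofib\beta\simeq\cofib(A\oplus B\to P)$. It classifies rank two subbundles $E\subset P$ containing $A$ and $B$. Locally it is a base change of the blow-up of $\mathbb P^d_\ZZ\times\mathbb P^d_\ZZ$ along the diagonal. Hence the direct image of $\cO$ is $\cO$, and we may compute $f_*\cK_{\chi_i,\chi_j}$ on $\widehat\cY$.

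Over $Z_0^\downarrow$, the stack $\widehat\cY$ classifies factorizations $R_{d-1}\to E\to L^{(1)}\oplus L^{(2)}$ through a rank two bundle. Pass to the fibers of the maps to $L^{(1)}$. The data become a factorization $R_d^{(1)}\to B\to L^{(2)}$ of the canonical map through a line bundle, and $E$ is recovered as a pushout.

Put $\cN=R_d^{(1)}\otimes(L^{(2)})^{-1}$ and $\ell=B\otimes(L^{(2)})^{-1}$. The derived zero locus of the cosection $\cN\to\cO$ is the diagonal. By the description of the Rees algebra of a zero section used in Lemma~\ref{lem:rees}, the stack of factorizations $\cN\to\ell\to\cO$ is $(\Spec\cR)/\mathbb G_m$, and the direct image of $\ell^m$ is $\cR_m$.

Computing $\det E$ in two ways gives $A\simeq\ell\otimes L^{(1)}$. Substituting this and $B\simeq\ell\otimes L^{(2)}$ in \eqref{eq:kernel}, and pushing forward, gives \eqref{eq:JZkernel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
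For $r=0$, Lemma 4.4 of \cite{JZ} and its proof identify their $\cM_{i,i}$ with $\det\cE^\vee\otimes T_{d,i+1}[2d-1]$. By Lemma~\ref{lem:compare},
\[
T_{d,i+1}\simeq\det\cE\otimes\cM_{\chi_i,\chi_i}[1-2d].
\]
For $s=2,\dots,m$ in turn, apply Theorem~\ref{thm:mult} with
\[
V=W=\chi_{i_s},\qquad V'=\chi_{i_1}*\dots*\chi_{i_{s-1}},\qquad W'=\chi_{i_{s-1}}*\dots*\chi_{i_1}.
\]
By \eqref{eq:kempf}, $\max V'=\max W'=i_{s-1}<i_s$, so both hypotheses hold. The shifts $k'l=s-1$ add up to $\binom m2$. A further shift by $\binom m2$ comes from \eqref{eq:kempf}, since $\cM_{V,W}$ is contravariant in $V$. Thus
\[
\cM_{\chi_{i_m},\chi_{i_m}}\cdots\cM_{\chi_{i_1},\chi_{i_1}}\simeq\cM_{\Delta_I,\nabla_I}[m(m-1)].
\]
All the functors are $X$-linear, and $m(m-1)+m(1-2d)=m(m-2d)$. This proves the first formula. For $I=\{0,\dots,d-1\}$ we have $\Delta_I=\nabla_I=\mathbf 1$, so the second follows from \eqref{eq:JZflop}.
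\end{proof}

\appendix

\section{Cohomological estimates for the stabilizers}\label{app}

Let $D=\ZZ^c$ with $c\ge1$, and put $\theta=1-1/c$ and $\|\mu\|=\sum|\mu_i|$. Modules are rational modules over $\ZZ$, not necessarily flat or finitely generated.

We use the following standard facts \cite[Part II, Chapter 4 and Appendix B]{Ja}. Tensor products of dual Weyl modules, such as symmetric and exterior powers of $D$ and $D^\vee$, have good filtrations and no higher $\GL_c$-cohomology. Dually, a tensor product of Weyl modules has a Weyl filtration that begins with the Weyl module of highest weight.

\begin{lemma}\label{lem:GL}
Let $\Sigma$ be a tensor product of symmetric powers of $D$. If all weights of a $\GL_c$-module $M$ satisfy $\|\mu\|\le m$, then $H^p(\GL_c,M\otimes\Sigma)=0$ for $p>\theta m$.
\end{lemma}

\begin{proof}
The case $c=1$ is clear. We assume $c\ge2$ and argue by induction on $m$.

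First let $M=\Delta_\alpha(D)\otimes\Delta_\beta(D^\vee)$ be a product of Weyl modules of partitions with $|\alpha|+|\beta|\le m$. The bar complex of the exterior algebra gives a right resolution
\[
0\to\Gamma^aD\to D^{\otimes a}\to\dots\to\textstyle\bigwedge^aD\to0.
\]
Its term in degree $p$ is a sum of products of $a-p$ exterior powers, of total degree $a$. This term vanishes for $p>\theta a$, since $D$ has rank $c$. The bound follows for products of divided powers of $D$ and $D^\vee$. It follows for $M$ as well, because Weyl modules have finite left resolutions by sums of products of divided powers of the same degree \cite{AB}.

Next let $\mu$ be dominant with $\|\mu\|\le m$, and let $\alpha$ and $\beta$ be its positive and negative parts. There is an exact sequence
\[
0\to\Delta_\mu\to\Delta_\alpha(D)\otimes\Delta_\beta(D^\vee)\to M'\to0
\]
in which $M'$ has a Weyl filtration. The lengths of $\alpha$ and $\beta$ add up to at most $c$. Koike's character formula \cite[\S2]{Koi} then shows that the factors of $M'$ arise by removing the same positive number of boxes from $\alpha$ and from $\beta$. Thus the weights of $M'$ have norm at most $m-2$. Since $\theta(m-2)+1\le\theta m$, the induction hypothesis gives the bound for $\Delta_\mu$. A two-term free resolution gives it for the tensor product of $\Delta_\mu$ with any abelian group.

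Finally, the dominant weights of norm at most $m$ form a finite order ideal for the dominance order. We use induction on an order ideal within it that contains the dominant weights of $M$. If $\mu$ is maximal in this ideal, the universal property of Weyl modules gives a map $\Delta_\mu\otimes M_\mu\to M$ that is bijective in weight $\mu$. Its kernel and cokernel belong to a smaller ideal, so the long exact sequences give the bound for $M$.
\end{proof}

Let $H=\GL_c\ltimes U$, where $U=\Hom(D,\ZZ^h)$. Thus $\cO(U)=\Sym(D^{\oplus h})$.

\begin{lemma}\label{lem:H}
Let $M$ be an $H$-module.
\begin{enumerate}
\item If all central weights of $M$ are positive, then $H^*(H,M)=0$.
\item If all weights of $M$ satisfy $|\mu|_-\le q$, then $H^p(H,M)=0$ for $p>(2-1/c)q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normalized Hochschild complex of $U$ has the term $M\otimes\Sym^{>0}(D^{\oplus h})^{\otimes s}$ in degree $s$. The cohomology of $H$ is the $\GL_c$-hypercohomology of this complex, and only central weight zero contributes. This proves (1).

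In degree $s$, the part of central weight zero is a sum of modules $M_{-w}\otimes\Sigma$. Here $M_{-w}$ is the part of $M$ of central weight $-w$, $\Sigma$ is a product of symmetric powers of total degree $w$, and $s\le w\le q$. The weights of $M_{-w}$ satisfy $\|\mu\|=2|\mu|_--w\le2q-w$. By Lemma~\ref{lem:GL}, this module contributes only in total degrees at most
\[
w+\theta(2q-w)=2\theta q+w/c\le(2-1/c)q.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:moderate}
Let $T=\Spec\Lambda$ and $\cF\in\QCoh(T\times BH)$. Suppose that the weight $\mu$ component of $\cF$ is $(2|\mu|_--N)$-connective for every $\mu$. Then $\RG(H,\cF)$ commutes with every affine base change of $T$. If $\cF$ is also $m$-connective, then $\RG(H,\cF)$ is $\bigl((m+N)/(2c)-N\bigr)$-connective.
\end{lemma}

\begin{proof}
The weights of $\pi_i\cF$ satisfy $|\mu|_-\le(i+N)/2$. By Lemma~\ref{lem:H}(2), the complex $\RG(H,\pi_i\cF[i])$ is $\bigl((i+N)/(2c)-N\bigr)$-connective. This bound tends to infinity with $i$. The Postnikov tower gives the last assertion. It also shows that each homotopy group of $\RG(H,\cF)$ depends only on a finite truncation of $\cF$, determined by $N$ and the degree.

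For a connective $\Lambda$-module $M$, the complex $\cF\otimes M$ satisfies the hypothesis with the same $N$. Hence the exact functor $M\mapsto\RG(H,\cF\otimes M)$ lowers connectivity by at most $N$, and it commutes with direct sums of connective modules. The map
\[
\RG(H,\cF)\otimes M\to\RG(H,\cF\otimes M)
\]
is therefore an equivalence for free $M$, and then for every connective $M$ by cell approximation. Taking $M$ to be a $\Lambda$-algebra proves base change.
\end{proof}

\end{document}
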